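\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{mainthm}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{convention}{Convention}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\lev}{lev}

\begin{document}
\title{Cone deformations from hyperbolic $3$-manifolds to Schottky space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cone deformations through the whole range of angles from $2\pi$ to $0$ have so far needed a wide tube, a symmetry, or a special polyhedral decomposition. We construct them in every geometrically finite hyperbolic $3$-manifold. Each such manifold is joined to a classical Schottky handlebody by a path of complete cone manifolds, with all cone angles at most $2\pi$, along which a fixed finite geodesic graph is drilled out. The path is obtained by bending a convex hull decomposition into a convex hypersurface of $\HH^4$. For cusped manifolds its first stage is explicit. It can be made to open any chosen set of cusps while preserving the shapes of the others, and it satisfies a universal bilipschitz estimate. As an application, any two torsion-free geometrically finite Kleinian groups are joined by cone manifold holonomies in the representation variety of a free group.
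\end{abstract}
\maketitle

\section{Introduction}
A path of hyperbolic cone manifolds along which a cone angle runs between $0$ and $2\pi$ connects the complete structures on two different $3$-manifolds. Such paths go back to Thurston's work on Dehn filling~\cite{thurston}, and they are now the main tool for comparing geometry before and after a filling~\cite{hk05,bb,fps}. Their existence is delicate. For a singular link, cone angles at most $2\pi$ are local parameters~\cite{hk98}, and cone angles at most $\pi$ can be decreased to $0$~\cite{kojima,weiss}. Between $\pi$ and $2\pi$ the singular locus can run into itself, even while the angles decrease~\cite{yoshida}. In that range the general theory gives a path only when the singular locus has a wide tube~\cite{hk05,bromberg}.

Elzenaar~\cite{joints} proposed using deformations along ideal arcs to pass from finite volume manifolds to manifolds with conformal boundary, and more broadly to connect the different islands of discrete groups in a character variety. The model is Sakuma's conjecture that an unknotting tunnel can be drilled by a cone deformation~\cite[preface]{aswy}. Elzenaar constructed such paths for $2$-bridge links, for stacked Borromean rings, and for manifolds containing a certain ring of octahedra, which include many fully augmented links. In~\cite{bodies} he did the same for particular structures on compression bodies. Each construction depends on special features of the manifold.

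In this paper we show that no special feature is needed if all the edges of a convex hull decomposition are allowed to become singular. We begin with cusps.

\begin{mainthm}[Theorem~\ref{thm:cusps}]\label{main1}
Let $M$ be a hyperbolic $3$-manifold of finite volume. Choose horoball neighbourhoods of some of its cusps, with disjoint interiors and at least one tangency. There is an explicit cone deformation $(g_t)_{0\le t\le1}$ of the complete metric, singular along a fixed finite set of geodesic arcs and with all cone angles at most $2\pi$, which opens the chosen cusps into totally geodesic surfaces and preserves the shapes of all other cusps. Around each arc through a point of tangency, the cone angle decreases strictly from $2\pi$ to $0$. At distance $d>0$ from the horoballs,
\[ g_0\le g_t\le \bigl(1-t\exp(-2d)\bigr)^{-2}g_0 . \]
\end{mainthm}

Thus the isolation of cusp shapes found in the examples of~\cite{joints} can be arranged in every cusped manifold. Our principal result is that the deformation can be continued until no singularities are left, and that it needs neither cusps nor finite volume.

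\begin{mainthm}[Theorem~\ref{thm:schottky}]\label{main2}
Every geometrically finite hyperbolic $3$-manifold $M$ is joined to a classical Schottky handlebody by a cone deformation with all cone angles at most $2\pi$. The singular locus lies in a fixed finite geodesic graph, and each edge of this graph is drilled once, by its cone angle tending to $0$. If $M$ is not closed, the graph is a disjoint union of ideal arcs. If $M$ is cusped and of finite volume, it is the set of edges of the Epstein--Penner decomposition.
\end{mainthm}

To our knowledge, these are the first existence results over the full range of angles which apply to all finite volume manifolds. As an application we show in Corollary~\ref{cor:islands} that, after adding trivial generators, any two representations of free groups onto torsion-free geometrically finite groups are joined by a path of cone manifold holonomies with angles at most $2\pi$.

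The idea is short. The Epstein--Penner decomposition~\cite{ep} is the boundary of a convex set in Minkowski space. We append a constant fifth coordinate $\sqrt t$ to its points and project to $\HH^4$. The result is a convex polyhedral hypersurface, so its cone angles are less than $2\pi$. The singular arcs are edges of this hypersurface, so they cannot collide. As $t$ grows, the edges, faces and cells escape to infinity, and we keep the pieces together by Klein combination.

For a single regular polyhedron this deformation is Thurston's device of pushing vertices beyond the sphere at infinity~\cite{thurston}. Cone metrics glued from hyperideal tetrahedra are studied in~\cite{cfmp,ly}. The order in which our cells escape is the analogue of the Delaunay--\v{C}ech filtration of Bauer and Edelsbrunner~\cite{be}. Our paths have more singular arcs than those of~\cite{joints}, and they do not settle Sakuma's conjecture or Adams' question~\cite{adams} on geodesicity of tunnels; see Remark~\ref{rem:sakuma}.

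\begin{convention}
Manifolds are orientable. A \emph{polyhedron} is a finite intersection of closed half-spaces with non-empty interior. A \emph{cone manifold} is a complete metric $3$-manifold made by pairing the faces of finitely many polyhedra in $\HH^3$. A \emph{cone deformation} is a family of cone manifolds in which the pattern of face pairings is fixed, and the face planes and pairing maps vary continuously. Edges and vertices may escape through the sphere at infinity, and an edge which has escaped is \emph{drilled}.

Each member of the family is the interior of its dual handle decomposition, which has a $0$-handle for each polyhedron, a $1$-handle for each face, and so on. Hence the complement of the closed edges is a fixed open handlebody, and drilling an edge deletes that edge from the underlying manifold. In particular, a cone deformation gives a continuous path of representations of a free group.
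\end{convention}

\section{Regular polyhedra}\label{sec:regular}
Let $o$ be a point of a Euclidean $3$-space, and let $f(p)=f(o)-|p-o|^2$. For $t<f(o)$, the ball $\{f>t\}$ with the metric
\begin{equation}\label{eq:metric}
g_t=\frac{|dp|^2}{f-t}+\frac{df^2}{4(f-t)^2}
\end{equation}
is the Klein model of $\HH^3$. A convex Euclidean polyhedron $C$ therefore gives a family of hyperbolic polyhedra
\[ Q_C(t)=C\cap\{f>t\}. \]
If $G$ is $C$, or a face or edge of $C$, then $f$ attains its maximum on $G$ at a unique point. We call this point the \emph{apex} of $G$, and we call the maximum the \emph{level} $\lev(G)$. So $G$ is present in $Q_C(t)$ exactly when $t<\lev(G)$. A Euclidean isometry between faces which preserves $f$ is an isometry for every $g_t$.

Let $e$ be an edge of level $c$ whose apex $m$ lies in its interior, and let $t<c$. For a vector $u$ orthogonal to $e$, put $a(u)=\frac12df_m(u)=(o-m)\cdot u$. At $m$ we have
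\begin{equation}\label{eq:normal}
(c-t)^2g_t(u,u')=(c-t)\,u\cdot u'+a(u)a(u').
\end{equation}
For a face $F$ containing $e$, let $u_F$ be the unit vector orthogonal to $e$ which points into $F$, and put $a_F=a(u_F)$. Suppose that the faces $F$ and $F'$ meet along $e$ at the Euclidean angle $\omega$. By \eqref{eq:normal}, their hyperbolic dihedral angle $\alpha$ satisfies
\begin{equation}\label{eq:angle}
\cos\alpha=\frac{(c-t)\cos\omega+a_Fa_{F'}}{\sqrt{(c-t+a_F^2)(c-t+a_{F'}^2)}}.
\end{equation}
Thus $\alpha$ is the distance between two points of the unit sphere with latitudes $\arctan(a_F/\sqrt{c-t})$ and $\arctan(a_{F'}/\sqrt{c-t})$, whose longitudes differ by $\omega$. Going from one to the other through the north pole gives
\begin{equation}\label{eq:small}
\alpha\le\sqrt{c-t}\,\bigl(1/a_F+1/a_{F'}\bigr)\qquad\text{if } a_F,a_{F'}>0 .
\end{equation}

\begin{ex}
Let $C$ be a regular tetrahedron or octahedron of side $2$, and let $f$ vanish at its vertices. Then $Q_C(0)$ is a regular ideal polyhedron, $c=1$, and $a_F=1/\sqrt3$. The figure-eight knot complement has six tetrahedra around each edge, and the stacked Borromean rings complements of~\cite{joints} have four octahedra around each edge. Gluing copies of $Q_C(t)$ in the same patterns gives the cone angles
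\[ 6\arccos\frac{2-t}{4-3t}\qquad\text{and}\qquad 4\arccos\frac{t}{4-3t} \]
respectively. Both decrease from $2\pi$ to $0$ as $t$ runs from $0$ to $1$.
\end{ex}

For a general manifold two things change. Individual dihedral angles may increase with $t$, so the bound $2\pi$ needs an argument. Also, the edges have different levels, and some faces and cells may escape before the last edge does. We deal with these points in Sections~\ref{sec:cusps} and~\ref{sec:schottky} respectively.

\section{Opening cusps}\label{sec:cusps}
Give $\R^4$ a form $\ip{\cdot}{\cdot}$ of signature $(+,-,-,-)$. Put $f(p)=\ip pp$, and let $\HH^3$ be the future sheet of $\{f=1\}$. A future null vector $v$ stands for the horoball $\{x\in\HH^3:\ip xv<1\}$. The signed distance from $x$ to this horoball is $\log\ip xv$, and two horoballs at distance $L$ satisfy $\ip vw=2\exp(L)$.

For a set $V\subset\R^4$, put
\[ K(V)=\{x\in\R^4:\ip xv\ge1\text{ for all }v\in V\}. \]
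For a face $\Phi$ of $K(V)$, let $\Phi^*$ be the convex hull of those $v\in V$ with $\ip{\cdot}{v}=1$ on $\Phi$. The following version of the convex hull construction is proved in Appendix~\ref{app}.

\begin{prp}\label{prp:hull}
Let $M=\HH^3/\Gamma$ be geometrically finite. There is a $\Gamma$-invariant set $V$ such that $K(V)$ is a locally finite convex polyhedron in the open future cone, with the following properties.
\begin{enumerate}
\item Let $X$ be the union of those polytopes $\Phi^*$, for $\Phi$ a compact face of $K(V)$, which meet $\{f>0\}$. Radial projection maps $X\cap\{f>0\}$ homeomorphically onto $\HH^3$, and these polytopes project to a locally finite tessellation. The group $\Gamma$ permutes them freely, with finitely many orbits.
\item If $M$ is closed, $V$ is an orbit in $\HH^3$. Otherwise $f\le0$ on $V$.
\item If $M$ is cusped and of finite volume, $V$ may be taken to represent any choice of horoball neighbourhoods of all the cusps.
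\end{enumerate}
\end{prp}

By \emph{cells}, \emph{faces} and \emph{edges} we mean the polytopes in (1) of dimensions $3$, $2$ and $1$. They are dual to vertices, compact edges and compact polygonal faces of $K(V)$. The cell $x^*$ lies in the hyperplane $\{\ip x\cdot=1\}$. As $x$ is timelike, $|u|^2=-\ip uu$ is a Euclidean metric on this hyperplane, and $f$ has the form used in Section~\ref{sec:regular}, with $o=x/\ip xx$. By (2) and the strict concavity of $f$, no cell, face or edge has its apex at a vertex.

\subsection{Bending into $\HH^4$}
For $t\ge0$, define
\[ Z_t=\bigl(X\cap\{f>t\}\bigr)/\Gamma , \]
with the metric \eqref{eq:metric} on each cell. This is an open subset of $M$, possibly disconnected, and $Z_0$ is isometric to $M$. The metric $g_t$ is the pullback of the metric of $\HH^4$ under
\begin{equation}\label{eq:lift}
p\longmapsto (p,\sqrt t\,)/\sqrt{f(p)-t},
\end{equation}
where the fifth coordinate is spacelike.

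\begin{lem}\label{lem:complete}
Each $Z_t$ is complete.
\end{lem}
\begin{proof}
The function $\log(f-t)$ is continuous on $Z_t$, and it is $2$-Lipschitz by \eqref{eq:metric}. Its superlevel sets are compact, because there are finitely many orbits of cells. So closed bounded sets are compact.
\end{proof}

The next lemma expresses the convexity of the image of $X$ under \eqref{eq:lift}.

\begin{lem}\label{lem:angle}
Let $e$ be an edge of level $c$, and let $\theta(t)$ be its cone angle in $Z_t$. Then $\theta(t)<2\pi$ for $0<t<c$. If $a_F>0$ for every face $F$ containing $e$, then $\theta$ decreases strictly from $2\pi$ to $0$ on $[0,c)$.
\end{lem}
\begin{proof}
Let $W\subset\R^4$ be the orthogonal complement of the direction of $e$. It contains the apex $m$ of $e$, and $a(u)=\ip mu$. Write $u\in W$ as $u'+a(u)m/c$ with $u'$ orthogonal to $m$. The right side of \eqref{eq:normal} is the restriction to each cell of the quadratic form
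\[ q_t(u)=-(c-t)\ip uu+a(u)^2=(c-t)|u'|^2+\frac tc\,a(u)^2 \]
on $W$. For $0<t<c$ this form is positive definite.

The edge $e$ is dual to a convex polygon with vertices $x_1,\dots,x_k$, which lies in the affine plane $\{x\in W:\ip xm=1\}$. Hence
\[ T=\{u\in W:\ip{x_i}u\ge0\text{ for all }i\} \]
is a convex cone which contains no line and has $m$ in its interior. Its extreme rays correspond to the sides of the polygon.

Let $F$ be the face dual to the side $[x_i,x_{i+1}]$. On $F$ we have $\ip{x_j}\cdot\ge1$ for all $j$, with equality for $j=i,i+1$, and equality holds at $m$ for all $j$. So $u_F$ spans the corresponding extreme ray of $T$. It follows that the dihedral angles at $e$ of the cells $x_i^*$ are the face angles of $T$ in the Euclidean space $(W,q_t)$. Their sum is the perimeter of a convex spherical polygon in an open hemisphere, so it is less than $2\pi$.

Suppose that every $a_F$ is positive. Then $T$ is the cone over the compact convex polygon $\Pi=\{u':u'+m/c\in T\}$, which has $0$ in its interior. So $(T,q_t)$ is isometric to the Euclidean cone over $\lambda\Pi\times\{1\}$, where $\lambda=\sqrt{c(c-t)/t}$. As $t$ increases to $c$, the corresponding convex spherical polygons are strictly nested and shrink to a point. Their perimeters therefore decrease strictly to $0$.
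\end{proof}

\subsection{The first stage}
Let $M$ have finite volume. Let $B$ be a union of horoball neighbourhoods of some of its cusps, with disjoint interiors and at least one tangency. The \emph{length} of a geodesic arc with both ends in $B$ is the distance between the two horoballs at the ends of a lift.

\begin{thm}\label{thm:cusps}
There is a cone deformation $(g_t)_{0\le t\le1}$ of $M$, and a finite set $E$ of disjoint geodesic arcs with ends in $B$, with the following properties.
\begin{enumerate}
\item For $0<t<1$ the singular locus is $E$, and all cone angles are less than $2\pi$. At $t=1$ the arcs of length $0$ are drilled, and the other angles are still less than $2\pi$.
\item Every arc of length less than $\log2$ belongs to $E$, and its cone angle is strictly decreasing. For arcs of length $0$ it tends to $0$.
\item For $0<t<1$, each cusp in $B$ is opened into an end bounded by a closed totally geodesic cone surface perpendicular to $E$. An arc of length $L$ has length $\ell$ between these surfaces, where $\cosh^2(\ell/2)=\exp(L)/t$.
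\item The shapes of the other cusps do not depend on $t$.
\item At distance $d>0$ from $B$ we have $g_0\le g_t\le(1-t\exp(-2d))^{-2}g_0$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $V$ be the set of null vectors representing $B$. Suppose first that $B$ includes every cusp. We take the family $Z_t$, and let $E$ be the set of edges. An edge $[v,w]$ of length $L$ has apex $m=(v+w)/2$ and level $\exp(L)\ge1$.

Let $v,w\in V$ be any two horoballs at distance $L<\log2$, and put $m=(v+w)/2$. For any other $p\in V$ we have
\[ \ip mp\ge2>\exp(L)=\ip mv=\ip mw=\ip mm . \]
So $\exp(-L)m$ lies in $K(V)$, and only the inequalities given by $v$ and $w$ are equalities there. Hence $[v,w]$ is an edge. Taking $p$ to be a vertex of a face $F$ at this edge, we get $\ip m{p-m}>0$, and so $a_F>0$. In particular every face and cell has level greater than $1$. Thus $(Z_t)_{0\le t\le1}$ is a cone deformation, and Lemma~\ref{lem:angle} gives (1) and (2).

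For (3), consider the sections $\{\ip pv=t\}$ of the cells at a vertex $v$. Under \eqref{eq:lift} they map into the hyperplane of $\HH^4$ polar to the spacelike vector $(v,\sqrt t)$. So they are totally geodesic and perpendicular to the faces and edges at $v$. For $t<1$ their vertices lie in $\{f>t\}$, so they glue up to a closed surface. The hyperplanes for $v$ and $w$ are at distance $\ell$, where $\cosh\ell=(\ip vw-t)/t$. This is the stated formula.

For (5), let $p\in X$ project to $y\in\HH^3$. As $p$ is a convex combination of vectors of $V$,
\[ \sqrt{f(p)}=\ip yp\ge\min_{v\in V}\ip yv=\exp(d). \]
Now compare \eqref{eq:metric} at $t$ and at $0$, term by term.

Finally suppose that some cusps are not in $B$. Put one of them at $\infty$ in the upper half-space, with coordinates $(z,h)$. A horoball $v$ with diameter $D_v$ and centre $z_v$ has
\[ \ip xv=\frac{|z-z_v|^2+h^2}{D_vh}. \]
There is a gap between the largest diameter in $V$ and the next largest. So at great height the minimum of $\ip xv$ over $V$ is attained exactly by those largest horoballs whose centres are nearest to $z$. As $h\to\infty$, the point $x/\min_V\ip xv$ of $\partial K(V)$ converges to a null vector $x_0$, and $\ip{x_0}v=1$ for all the largest horoballs.

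Apply Proposition~\ref{prp:hull} after adding very small horoballs at the omitted cusps. By the previous paragraph, this cuts off a neighbourhood of each $x_0$ from $K(V)$, and each polygonal face which is cut loses only a triangle with vertex $x_0$. The cells with a vertex at $\infty$ are pyramids, whose bases $F$ correspond to the planar Delaunay polygons of the centres of the largest horoballs. Replace each pyramid by the prism $F+\R_{\ge0}x_0$, which has the same radial projection.

All these prisms lie in the hyperplane $\{\ip{x_0}\cdot=1\}$. On it, $-\ip{dp}{dp}$ is a multiple of $|dz|^2$, and we scale $z$ to make them equal. Then $(z,f)$ are coordinates, and \eqref{eq:metric} becomes
\[ g_t=\frac{|dz|^2+dh_t^2}{h_t^2},\qquad h_t=\sqrt{f-t}. \]
So the vertical edges are non-singular. The cusp group preserves $f$ and acts on $z$ by translations which do not depend on $t$. This proves (4).

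Let $E$ consist of the edges with both ends in $B$. The proof of Lemma~\ref{lem:angle} applies to them once we restore the lost triangles, so that $x_0$ is allowed as a vertex of the dual polygon. The metric is complete because $\log(f-t)$ is a proper Lipschitz map to $\R$. The proofs of (1), (2), (3) and (5) are now unchanged.
\end{proof}

\section{Thin handles and Schottky space}\label{sec:schottky}
For larger $t$ the manifolds $Z_t$ fall apart, since faces and cells escape to infinity. Moreover an edge need not escape with small cone angle. If some $a_F$ is negative, then the spherical polygon in the proof of Lemma~\ref{lem:angle} has vertices tending to both poles, and the cone angle returns to $2\pi$. We intervene just before each of these events.

\subsection{Thin handles}
Let $Q\subset\HH^3$ be a polyhedron, and take closures in the closed ball. A point at infinity, or a half-space, is \emph{free} for $Q$ if its closure is disjoint from the closure of $\HH^3\setminus Q$. Given a possibly disconnected cone manifold, we \emph{attach thin handles} by removing from its polyhedra finitely many free open half-spaces with disjoint closures, and pairing the new faces by any isometries compatible with the orientation. This is Klein combination~\cite{maskit}.

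\begin{lem}\label{lem:handles}
Attaching thin handles gives a cone manifold with the same edges and cone angles. Suppose that the polyhedra are then deformed over a compact interval. Suppose also that for each removed half-space we are given a path of free points starting in its disc at infinity, and that these points remain distinct. Then the thin handles can be carried along the deformation. After an initial shrinking, they stay in any prescribed neighbourhoods of the paths.
\end{lem}
\begin{proof}
The new faces lie at positive distance from each other and from the old faces. So they have uniform collars, and gluing them preserves completeness. For the second claim, shrink each disc to a small disc about the initial point of its path, and then move it along the path. By compactness, discs of small enough spherical radius remain free and disjoint. The pairing maps extend continuously by path lifting.
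\end{proof}

\begin{lem}\label{lem:follow}
Let $C$ and $f$ be as in Section~\ref{sec:regular}, and let $t_0\le t_1<\lev(C)$. Finitely many free half-spaces of $Q_C(t_0)$ with disjoint closures admit paths as in Lemma~\ref{lem:handles} for the family $Q_C(t)$, $t_0\le t\le t_1$. These paths lie in the interior of $C$.
\end{lem}
\begin{proof}
Each disc at infinity contains a point of the interior of $C$. Move this point along the straight segment to the apex of $C$. The segment lies in the interior of $C$, except perhaps for the apex itself, and $f$ increases strictly along it. So it meets each sphere $\{f=t\}$ once, in a free point. Segments from distinct points of $\{f=t_0\}$ meet only at the apex.
\end{proof}

\subsection{Drilling all the edges}
\begin{thm}\label{thm:schottky}
Let $M$ be a geometrically finite hyperbolic $3$-manifold, decomposed as in Proposition~\ref{prp:hull}. There is a cone deformation $(Y_s)_{0\le s\le1}$ with $Y_0=M$, whose only edges are those of this decomposition, with the following properties.
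\begin{enumerate}
\item Each edge $e$ is drilled at a time $s_e\in(0,1)$ and stays drilled. The edges are drilled in order of level.
\item The cone angle at $e$ lies in $(0,2\pi)$ for $0<s<s_e$, and it tends to $0$ as $s\to s_e$. At $s_e$ the meridian of $e$ is parabolic.
\item $Y_1$ is the quotient of $\HH^3$ by a classical Schottky group.
\end{enumerate}
\end{thm}
\begin{proof}
We work with the finitely many cells, faces and edges of $X/\Gamma$, and call their levels \emph{critical}. A \emph{$t$-configuration} is a cone manifold made as follows. Take $Z_t$, together with one copy of $\HH^3$ for each cell of level at most $t$. For each face of level at most $t$, attach a thin handle between the polyhedra belonging to its two sides. All configurations have the same pattern of face pairings as $M$, and $M$ itself is a $0$-configuration.

If $t$ exceeds every critical value, then a $t$-configuration consists of copies of $\HH^3$ joined by thin handles. Gluing along a maximal tree of the dual graph leaves $\HH^3$ minus finitely many half-spaces with disjoint closures, paired in twos. This is a classical Schottky handlebody.

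If $(t_0,t_1]$ contains no critical value, then Lemmas~\ref{lem:complete}, \ref{lem:handles} and~\ref{lem:follow} deform any $t_0$-configuration to a $t_1$-configuration. The cone angles are those of $Z_t$, so they are less than $2\pi$ for $t>0$ by Lemma~\ref{lem:angle}. When $M$ is closed, its vertex escapes in this way at $t=1$, which is below every critical value. It remains to cross a critical value $c$.

Say that a cell, face or edge \emph{expires} if its level is $c$, and \emph{survives} if its level is greater. The apex of anything which expires lies in the interior of a unique expiring cell, face or edge. We treat these three possibilities in Steps 2, 3 and 4, and we perform the modifications at all apexes simultaneously.

\smallskip\noindent\emph{Step 1: constants.}
Choose $\eta\in(0,c)$ so that $c$ is the only critical value in $[c-\eta,c+\eta]$, and begin with a $(c-\eta)$-configuration. In each surviving cell $C$, use Lemma~\ref{lem:follow} to choose paths for the existing thin handles up to $t=c+\eta$.

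Choose $r>0$ so that, in each such $C$, the closed Euclidean $r$-balls about the apexes of expiring faces and edges are disjoint, miss these paths, and meet only those bounding planes of $C$ which contain their centres. All our changes to surviving cells will take place in these balls, so the existing handles are carried along by Lemma~\ref{lem:handles}.

Choose $\delta>0$ so that $5\delta<r$ and $\delta^2<\eta$, and so that $2\delta$ is less than every positive $a_F$ at an expiring edge. One more smallness condition on $\delta$ appears in Step 3. Finally choose $\kappa>0$ with $k\sqrt\kappa<\delta$, where $k\ge1$ bounds the number of cells around an edge. Put
\[ t_-=c-\kappa,\qquad t_+=c+\delta^2/2 . \]
Deform to a $t_-$-configuration. We will deform this to a $t_+$-configuration.

\smallskip\noindent\emph{Step 2: an apex inside a cell.}
If an expiring cell $C$ has its apex in its interior, then $Q_C(t_-)$ is all of $\HH^3$. Hold this polyhedron and its removed half-spaces fixed.

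\smallskip\noindent\emph{Step 3: an apex inside a face.}
Let $F$ be an expiring face with apex $m$ in its interior. Then $F\cap\{f\ge t_-\}$ is the disc of radius $\sqrt\kappa$ about $m$, so $F$ is a whole hyperbolic plane which meets no other face. From now on we regard it as a thin handle, and we extend its pairing map in any continuous way. Consider a cell $C$ on either side of $F$.

If $C$ expires, then its apex is $m$, and $Q_C(t_-)$ is a half-space bounded by $F$. Hold it fixed.

If $C$ survives, then its centre $o$ lies strictly on the inner side of $F$, at distance $d>0$ say. For $t\in[t_-,t_+]$, replace $F$ by the parallel plane at distance $\sqrt{d^2-(t-t_-)}$ from $o$. This plane always meets the ball $\{f\ge t\}$ in a disc of radius $\sqrt\kappa$. For small $\delta$, the cap which it cuts off stays in the $r$-ball about $m$. At $t_+$ the original plane misses the ball, and the cap is a free half-space of $Q_C(t_+)$.

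\smallskip\noindent\emph{Step 4: an apex inside an edge.}
Let $e$ be an expiring edge with apex $m$. Along a face $F$ at $e$ we have $f(m+\sigma u_F)=c+2a_F\sigma-\sigma^2$. So $F$ expires exactly when $a_F\le0$, and a cell at $e$ expires exactly when both its faces at $e$ do. At $t_-$, each expiring face at $e$ is a hyperbolic half-plane bounded by $e$. Keeping $t=t_-$, we first replace every such face by one with $a_F=\delta$. There are two kinds of cell to change.

(i) Suppose that $C$ survives, and has an expiring face $F$ and a surviving face $F'$ at $e$. Put $b=o-m$, so that $a(u)=b\cdot u$. In the plane orthogonal to $e$, measure polar angles from $b$, increasing as we pass through $C$ from $F'$ to $F$. Put
\[ \beta'=\arccos(2\delta/|b|),\qquad \beta=\arccos(\delta/|b|). \]
Since $a_{F'}>2\delta$, the face $F'$ has angle in $(-\beta',\beta')$. Since $a_F\le0$, the face $F$ has angle in $[\pi/2,3\pi/2)$. Rotate $F$ about $e$, into $C$, until its angle is $\beta$. Then $a_F=\delta$.

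Unit vectors with angle in $[\beta',3\pi/2]$ have $a\le2\delta$. So the part of $\{f\ge t_-\}$ with these angles lies within $4\delta+\sqrt\kappa<r$ of $m$. The only effect of the rotation is therefore to narrow the hyperbolic wedge between the angle $\beta'$ and $F$. This wedge meets no other face and no thin handle.

(ii) Suppose that $C$ expires. Then $Q_C(t_-)$ is a hyperbolic wedge. Let $C'$ be a Euclidean wedge with edge the line through $e$. Give it a function $f$ as in Section~\ref{sec:regular} which agrees with the old one on that line, and whose centre lies on the bisecting half-plane, placed so that $a=\delta$ on both faces. By \eqref{eq:angle}, we can make $C'$ so thin that $Q_{C'}(t_-)$ is narrower than $Q_C(t_-)$. Narrow the second wedge to the first, and use $C'$ in place of $C$ from now on. Paths for the thin handles are given by rescaling the angle about $e$, and afterwards by Lemma~\ref{lem:follow} for $C'$.

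During these moves, glue each moving half-plane to its partner by the unique isometry which is the identity on $e$. The cone angle at $e$ does not increase, and no other cone angle is affected. Rescaling the angle in each narrowed wedge gives a bilipschitz map to the original space without its thin handles, so completeness is preserved. At the end, the two sides of each new face both have $a=\delta$. So the gluing is once more a Euclidean isometry preserving $f$.

Now let $t$ increase from $t_-$ to $t_+$, using the new cells. The new faces have level $c+\delta^2>t_+$, so they persist. Completeness follows as in Lemmas~\ref{lem:complete} and~\ref{lem:handles}. The cone angles at surviving edges are those of $Z_t$. Every face at $e$ now has $a_F\ge\delta$, so by \eqref{eq:small} the cone angle at $e$ is at most
\[ 2k\sqrt{c-t}/\delta<2 \]
for $t<c$, and it tends to $0$.

At $t=c$ the edge escapes at $m$. The faces around it become planes tangent at $m$, and the cells lie in the slabs between consecutive planes. The holonomy of the meridian is a limit of rotations through angles tending to $0$. It is not the identity, because it carries the first plane across this stack of slabs. So it is parabolic.

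It remains to describe the polyhedra at $t_+>c$. In case (i), the closed half-space beyond the new face consists of the angles $[\beta,\beta+\pi]$. It meets $\{f\ge t_+\}$ only where $a>0$, that is, at angles in $[\beta,\pi/2)$, and only inside the $r$-ball. So it is a free half-space of $Q_C(t_+)$. In case (ii), the closed half-spaces beyond the two faces intersect in the wedge opposite to $C'$, on which $f\le c$. So $Q_{C'}(t_+)$ is $\HH^3$ minus two half-spaces with disjoint closures. In both cases the new faces have become thin handles.

\smallskip
After Steps 2, 3 and 4 we have a $t_+$-configuration. There are finitely many critical values, so the theorem follows by induction.
\end{proof}

\subsection{Islands of discreteness}
Let $\FF_n$ be the free group of rank $n$. Consider pairs $(Y,G)$ in which $Y$ is a cone manifold with all cone angles at most $2\pi$, and $G$ is a properly embedded finite graph which contains the singular locus and whose complement is an open handlebody of genus $n$. Let $\mathcal C_n\subset\Hom(\FF_n,\PSL(2,\C))$ be the set of holonomies of the manifolds $Y\setminus G$, with all markings. It is invariant under $\operatorname{Aut}(\FF_n)$. It contains the space of Schottky representations, which is open and connected~\cite{chuckrow}. To \emph{stabilise} a representation of a free group is to add generators with trivial image.

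\begin{cor}\label{cor:islands}
Let $\rho$ and $\rho'$ be representations of finitely generated free groups onto torsion-free geometrically finite Kleinian groups. For all large $n$, their stabilisations to $\FF_n$ are joined to each other, and to Schottky space, by paths in $\mathcal C_n$.
\end{cor}
\begin{proof}
Adding a small unknotted arc to $G$ shows that stabilisation maps $\mathcal C_n$ into $\mathcal C_{n+1}$.

Next, the stabilisation of a classical Schottky representation of rank $n$ is joined in $\mathcal C_{n+1}$ to one of rank $n+1$. Indeed, cut $\HH^3$ into three wedges along a line, and attach one wedge to the Schottky manifold by a thin handle. The manifold is unchanged, and the line becomes an unknotted arc. Now narrow the wedges and drill the line as in Step~4(ii) above.

Theorem~\ref{thm:schottky} joins some representation $\rho_0$ onto the image of $\rho$ to a classical Schottky representation. By the previous two paragraphs, every stabilisation of $\rho_0$ is joined to Schottky space. Finally, two generating tuples $(\gamma_i)$ and $(\gamma_j')$ of one group become Nielsen equivalent after stabilisation, since both are equivalent to $(\gamma_i,\gamma'_j)$. So large stabilisations of $\rho$ and $\rho_0$ differ by an automorphism of $\FF_n$. The same argument applies to $\rho'$.
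\end{proof}

\begin{rem}\label{rem:sakuma}
Let $\tau$ be an unknotting tunnel of a finite volume manifold $M$. Sakuma's conjecture asks for a path in $\mathcal C_2$ from $M$ to a complete structure on $M\setminus\tau$, singular only along $\tau$. Corollary~\ref{cor:islands} gives a path between the same endpoints after stabilisation, for every tunnel. If $\tau$ is a shortest arc, Theorem~\ref{thm:cusps} also decreases its cone angle monotonically from $2\pi$ to $0$. In both cases other arcs are singular along the way, and neither statement shows that a general tunnel is isotopic to a geodesic. In Theorem~\ref{thm:schottky} the cone angles need not be monotone, and a meridian does not remain parabolic after its edge is drilled.
\end{rem}

\appendix
\section{Convex hull decompositions}\label{app}
Proposition~\ref{prp:hull} is due to Epstein and Penner~\cite{ep} for cusped manifolds of finite volume, and for closed manifolds it describes the Delaunay decomposition of an orbit. We give one proof for all cases.

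Let $\Omega$ be the domain of discontinuity of $\Gamma$. We use two standard properties of geometrically finite groups~\cite{bowditch}. First, every limit point is conical or parabolic. Second, $(\HH^3\cup\Omega)/\Gamma$ becomes compact when disjoint open cusp regions are removed, one for each of the finitely many cusps. With the parabolic point at $\infty$, a cusp region is $\{h>R\}$ in rank two. In rank one, with translations along the real axis, it is $\{(\operatorname{Im}z)^2+h^2>R^2\}$. In both cases $R$ can be as large as we like.

\begin{proof}[Proof of Proposition~\ref{prp:hull}]
A unit spacelike vector $v$ stands for the half-space $\{\ip xv<0\}$, and $\ip xv$ is the hyperbolic sine of the signed distance to it. If $M$ is closed, let $V$ be an orbit in $\HH^3$. Otherwise let $V$ consist of the orbits of the following:
\begin{itemize}
\item a horoball at each rank two cusp;
\item the two half-spaces $\{\pm\operatorname{Im}z>R\}$ at each rank one cusp;
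\item finitely many half-spaces whose closed discs at infinity lie in $\Omega$, and whose open discs cover the part of $\Omega/\Gamma$ outside the cusp regions.
\end{itemize}
Choose the half-spaces small enough that their closures miss some orbit in $\HH^3$.

These points, horoballs or half-spaces form a locally finite family in $\HH^3$. So $\ip xv\to\infty$ as $v$ leaves finite subsets of $V$, uniformly for $x$ in compact sets. Hence $\mu(x)=\min_{v\in V}\ip xv$ exists, and it is positive somewhere. Therefore $K=K(V)$ meets the open future cone, and inside this cone it is a locally finite polyhedron with non-empty interior.

The set $K$ contains neither $0$ nor any future null vector $x$. Indeed, if $x$ represents a point of $\Omega$, then some $\ip xv$ is negative. If it represents a parabolic point, then some $\ip xv$ is zero. If it represents a conical point, then $\gamma_j^{-1}x\to0$ for some $\gamma_j\in\Gamma$, and so $\ip x{\gamma_jv}\to0$. Being convex, $K$ therefore lies in the open future cone.

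Let $y$ be future timelike. The function $\ip\cdot y$ is proper on the closed future cone, so its minimum on $K$ is attained on a compact face $\Phi(y)$. By polyhedral duality, $y$ lies in the relative interior of the cone over $\Phi(y)^*$. It follows that $X\cap\{f>0\}$ is the set of future timelike $y$ with $\min_K\ip\cdot y=1$. This is a level set of a continuous positive homogeneous function, so radial projection is a homeomorphism onto $\HH^3$. For $y'$ near $y$, the face $\Phi(y')$ is a face of $\Phi(y)$. So the tessellation is locally finite. An element of $\Gamma$ which preserves one of the polytopes fixes the point at which $f$ is largest, and so is trivial.

Finally, $\{x\in\HH^3:\mu(x)>0\}/\Gamma$ is relatively compact in $M$, apart from the pieces which run out the cusps. Far out a cusp, the minimum defining $\mu$ is attained only by the one or two vectors belonging to that cusp. For these vectors the values tend to $0$, while for all the others they tend uniformly to infinity. On a compact set, only finitely many vectors attain the minimum. Hence $K$ has finitely many orbits of faces. Statements (2) and (3) hold by construction.
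\end{proof}

\end{document}
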